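\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}

\begin{document}
\title[Global dynamics of the Boltzmann equation]{A short proof of the global dynamics of the Boltzmann equation without angular cutoff: Hard potentials and Maxwellian molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Jiang described the behavior for all time of a smooth solution of the non-cutoff Boltzmann equation on the torus whose density is bounded below and whose norm in $H^{\frac32+}_xL^2_{\gamma+4}$ is bounded above. We give a short proof of their theorem for all $0\le\gamma\le2$ and $0<s<1$.

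(1). Propagation and gain of regularity follow from one linear energy inequality, closed by interpolation against the $L^1$ moments.

(2). The relative entropy decays exponentially for every $\gamma\in[0,2]$. The proof estimates $\sqrt f-\sqrt{M_f}$ and uses no nonlinear entropy production inequality.

\medskip
\noindent{\bf MSC2020:} 35Q20; 35B40; 35B65.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the theorem on global dynamics of He and Jiang \cite[Theorem 1.2]{HJ}. We prove all its assertions, with a better rate of convergence. The theorems on local well-posedness and on stability in \cite{HJ} are neither used nor reproved.

\subsection{The equation and the assumptions on the kernel}
Let $f(t,x,v)\ge0$ solve
\begin{equation}\label{B}
\pa_tf+v\cdot\na_xf=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
for $x\in\TT^3=\R^3/\ZZ^3$ and $v\in\R^3$. With $z=v-v_*$ and $\cos\theta=\sigma\cdot z/|z|$,
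\[
Q(g,h)=\int_{\R^3}\int_{\mathbb S^2}B\,(g_*'h'-g_*h)\,d\sigma dv_*,\qquad
v'=\frac{v+v_*+|z|\sigma}2,\quad v_*'=\frac{v+v_*-|z|\sigma}2 .
\]
The kernel $B=|z|^\gamma b(\cos\theta)$ is supported in $\theta\le\pi/2$, where
\begin{equation}\label{kernel}
K\theta^{-1-2s}\le\sin\theta\,b(\cos\theta)\le K^{-1}\theta^{-1-2s},\qquad 0<s<1,\quad0\le\gamma\le2 .
\end{equation}
We write $\rho=\int f\,dv$ and $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. The global Maxwellian with the mass, momentum and energy of $f$ is denoted by $M_f$. The relative entropy
\[
H(t)=\iint\Big(f\log\frac f{M_f}-f+M_f\Big)dvdx
\]
satisfies the $H$-theorem
\[
\frac{dH}{dt}=-\int_{\TT^3}d\,dx,\qquad
d(t,x)=\frac14\iiint B\,(f'f_*'-ff_*)\log\frac{f'f_*'}{ff_*}\,d\sigma dv_*dv .
\]
As in \cite{HJ}, all estimates are {\it a priori} estimates. A solution is called smooth if it has enough regularity and decay to justify the $H$-theorem and the differentiation of the norms under consideration. No bound on these norms is presupposed.

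\subsection{Earlier work}

\subsubsection{Conditional regularity}
The closest work is \cite{HJ}. From it we keep the order of the estimates: moments, regularity in $x$, regularity in $v$. Imbert and Silvestre \cite{IS} later obtained smoothness under weaker, purely hydrodynamic assumptions, by De Giorgi and Schauder theory. Their theorem requires $\gamma+2s\le2$, and for $\gamma=0$ it is stated for rapidly decaying data. Pointwise lower bounds are due to Mouhot \cite{Mo} and to Imbert, Mouhot and Silvestre \cite{IMS}.

\subsubsection{Convergence to equilibrium}
Desvillettes and Villani \cite{DV} proved convergence at rate $O(t^{-\infty})$ for uniformly smooth and positive solutions. Like \cite{HJ}, they rely on Villani's entropy production inequalities \cite{Vi}. Exponential rates for polynomial tails come from the perturbative theories in \cite{GMM} for hard spheres and in \cite{HTT,AMSY,CHJ} without cutoff. For cutoff kernels and rough solutions, He, Jiang, Kim, Lee and Park \cite{HJKLP} reach the perturbative regime by compactness. Lee \cite{Lee} does so constructively, by a transport estimate for $\log f$ together with \cite{Vi}. None of these results is used below.

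\subsection{Difficulties and strategy}

\subsubsection{The loss of weights}
Upper bounds for $Q$ need more powers of $\lr v$ than coercivity returns. In \cite{HJ} this is handled by the smoothing of the gain term and an induction over a long sequence of weights. We estimate every commutator crudely and accept the loss. The dissipation gains derivatives in both $x$ and $v$, and an inequality of Nash type trades this gain for weights at the price of an $L^1$ moment. Any order of regularity in $x$ is then reached in at most three steps.

\subsubsection{The entropy}
Write $u=\sqrt f-\sqrt{M_f}$. The square root is a familiar device in hydrodynamic limits \cite{BGL}. It bounds $d$ from below by the linearized Dirichlet form of $u$, up to a quartic error that carries no weight. Once $u$ is small, a Fourier transform in $(t,x)$ gives
\[
\int_t^\infty\|u\|_{L^2}^2\lesssim H(t).
\]
This is an estimate of the type found in \cite{Guo,Lee}. Here it reduces to the fact that a product of non-zero polynomials is non-zero.

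\subsubsection{The tails}
The norm $\|u\|^2_{L^2}$ does not control $H$ at large velocities. We fill the gap with
\[
Z=\iint\frac{(f-M_f)^2}{f+M_f}\lr v^{12}dvdx .
\]
This functional is quadratic where $f$ is comparable to $M_f$ and linear in the tail, and it dominates $H$. Convexity and Povzner's inequality give $Z'+cZ\lesssim\|u\|_{L^2}^2$, and exponential decay follows. The use of convexity is in the spirit of the comparison principle of \cite{GPV}.

\subsection{Notation, function spaces and the main result}
Let $W_l=\lr v^l$. Single bars denote norms in $v$, as in $|h|_{H^m_l}=|\lr{D_v}^mW_lh|_{L^2}$, and $\lr{\cdot,\cdot}$ is the pairing in $v$. Double bars denote norms in $(x,v)$, and
\[
\|h\|_{r,m,l}=\|\lr{D_x}^r\lr{D_v}^mW_lh\|_{L^2(\TT^3\times\R^3)} .
\]
Up to constants, this norm is increasing in each index and logarithmically convex in $(r,m,l)\in\R^3$. We call this standard fact {\it interpolation}.

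Our assumption on the solution is that of \cite{HJ}: for some $\delta\in(0,1)$ and all $(t,x)$,
\begin{equation}\label{A}
\rho(t,x)\ge c_1>0,\qquad\|f(t)\|_{r_0,0,\gamma+4}\le c_2,\qquad r_0=\tfrac32+2\delta .
\end{equation}
We set
\[
\nu=\gamma+2s,\qquad\beta=\frac s{1+2s},\qquad\Lambda=\max\Big\{\frac\nu\delta,\ \frac{24(1+\gamma)}s\Big\}.
\]
With $\cE_g(F)=\frac12\iiint b\,g_*(F'-F)^2d\sigma dv_*dv$, the dissipation functionals are
\[
\cD(F)=\|F\|_{0,s,0}^2+\|F\|_{\beta,0,-\nu}^2+\mathbf 1_{\gamma=0}\int_{\TT^3}\cE_\mu(F)\,dx,\qquad
\cD_{r,l}(h)=\cD(\lr{D_x}^rW_lh).
\]

\begin{defi}
Fix $L\ge6\Lambda+4$. A pair $(r,l)$ is admissible if $r\in\{0\}\cup[\delta,\infty)$, $l\ge\gamma+4$ and $l+\Lambda r\le L$.
\end{defi}

\begin{thm}[Global dynamics]\label{main}
Let $f\ge0$ be a smooth solution of \eqref{B} satisfying \eqref{A}. Let $h=f-M_f$ and $\tau>0$. If $\gamma=0$, assume also that $\|f_0\|_{L^1_{2L}}\le c_3$ for some $L\ge6\Lambda+4$.
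\begin{enumerate}
\item {\bf (Regularity, $\gamma>0$)} For all $r,q,l\ge0$ and $t\ge\tau$, we have $\|h(t)\|_{r,q,l}\le C$.
\item {\bf (Regularity, $\gamma=0$)} Let $(r,l)$ be admissible and let $1\le q\le(L-4)/\Lambda$. For $t\ge\tau$,
\begin{align}
\|h(t)\|_{r,0,l}^2+\int_t^{t+1}\cD_{r,l}(h)&\le C,\label{regx}\\
\|h(t)\|_{0,q,0}^2+\int_t^{t+1}\|h\|_{0,q+s,0}^2&\le C.\label{regv}
\end{align}
Both bounds hold for all $t\ge0$ if $C$ may depend on $\|h_0\|_{0,0,L}$ and, respectively, on $\|h_0\|_{r,0,l}$ and on $\|h_0\|_{q,0,4}+\|h_0\|_{0,q,0}$. Moreover $\|h(t)\|_{L^1_m}\le C(1+\|h_0\|_{L^1_m})$ for all $m\ge4$ and $t\ge0$.
\item {\bf (Lower bound)} For $t\ge\tau$, we have $f\ge K_0\exp(-A_0|v|^{q_0})$ with $K_0>0$ and $q_0=q_0(s)$.
\item {\bf (Control of the entropy)} On $[\tau,\infty)$, the function $H$ decreases strictly as long as it is positive, and $H(t)\le C\|h(t)\|_{L^1_2}$.
\item {\bf (Long time behavior)} For some $\lambda>0$ and all $t\ge\tau$, we have $H(t)\le Ce^{-\lambda t}$.
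\end{enumerate}
The constants depend only on $\gamma,s,K,\delta,c_1,c_2,\tau$, on the indices of the norms, and on $L,c_3$ when $\gamma=0$.
\end{thm}

Constants in the proofs have the same dependence.

\begin{rmk}
Section \ref{sec:HJ} checks that Theorem \ref{main} contains \cite[Theorem 1.2]{HJ}. The rate obtained there is algebraic for $\gamma=0$, is $O(t^{-\infty})$ for $0<\gamma<2$, and is exponential for $\gamma=2$.
\end{rmk}

\begin{rmk}
Lemma \ref{entry} is proved by compactness. The prefactor in (5) is therefore uniform over the stated class of solutions, but we do not compute it. The rate $\lambda$ does not depend on that step.
\end{rmk}

\subsection{Organization of the paper}
Section 2 treats the collision operator and the linear kinetic equation. Section 3 proves the regularity. Section 4 proves the lower bound and the convergence. The Appendix states the results we quote, all of which concern the velocity variable alone.

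\section{Estimates for the collision operator and the transport equation}

\subsection{Collisions at a fixed angle}
Put $c_\theta=\cos\frac\theta2$ and $s_\theta=\sin\frac\theta2$. At a fixed angle $\theta$,
\begin{equation}\label{vprime}
v'=v-s_\theta^2z+c_\theta s_\theta|z|\omega,\qquad|v'-v|=s_\theta|z|,
\end{equation}
where $\omega$ runs over the unit circle orthogonal to $z$. Let $\EE$ denote the mean over $\omega$. Then
\[
Q=\int_0^{\pi/2}Q_\theta\,\mathfrak b(\theta)d\theta,\qquad Q_\theta(g,h)=\int|z|^\gamma\,\EE(g_*'h'-g_*h)\,dv_*,
\]
with $\mathfrak b(\theta)=2\pi\sin\theta\,b(\cos\theta)\sim\theta^{-1-2s}$. The weak form is
\[
\lr{Q_\theta(g,h),\phi}=\iint|z|^\gamma g_*h\,\EE(\phi'-\phi)\,dv_*dv .
\]
The next lemma collects the changes of variables of \cite{ADVW} and Povzner's inequality in a form close to \cite{LM}.

\begin{lem}\label{angle}
For $\phi\ge0$, $a\in[0,1]$ and $l\ge4$,
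\begin{gather}
\int\EE\,\phi(v+a(v'-v))\,dv\le c_\theta^{-3}\int\phi,\qquad\int\EE\,\phi(v')\,dv_*=s_\theta^{-3}\int\phi,\label{cv}\\
\EE\lr{v'}^l\le c_\theta^l\lr v^l+s_\theta^l\lr{v_*}^l+C\theta^2\big(\lr v^{l-2}\lr{v_*}^2+\lr v^2\lr{v_*}^{l-2}\big).\label{pov}
\end{gather}
The first inequality is an equality when $a=1$.
\end{lem}

\begin{proof}
Fix $v_*$. The map $(z,\omega)\mapsto v+a(v'-v)-v_*$ commutes with rotations. It multiplies $|z|$ by the constant $(c_\theta^2+(1-a)^2s_\theta^2)^{1/2}\ge c_\theta$. The image of $dz\,d\omega$ is therefore Lebesgue measure divided by the cube of this constant. For fixed $v$, the same argument applies to $v'-v$. This proves \eqref{cv}.

By \eqref{vprime}, $\lr{v'}^2=X+Y+U$ with
\[
X=c_\theta^2\lr v^2,\qquad Y=s_\theta^2\lr{v_*}^2,\qquad U=2c_\theta s_\theta|z|\,v\cdot\omega .
\]
Here $\EE U=0$, and $|U|\le2\sqrt{XY}$ because $|z||v\cdot\omega|\le|v\wedge v_*|$. Taylor's formula gives
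\[
\EE\lr{v'}^l\le(X+Y)^{l/2}+CXY(X+Y)^{l/2-2}\le X^{l/2}+Y^{l/2}+C(X^{l/2-1}Y+XY^{l/2-1}),
\]
which implies \eqref{pov}.
\end{proof}

\subsection{Commutator estimates}
We start with the weights. Estimates of this kind go back to \cite{AMUXY}, and a rough one suffices here.

\begin{lem}\label{weight}
For $l\ge4$, let $\Gamma_l(g,h)=W_lQ(g,h)-Q(g,W_lh)$. Then
\[
|\Gamma_l(g,h)|_{H^{-s}}\lesssim|g|_{L^2_{\gamma+4}}|h|_{L^2_{l+\gamma+1}}+|g|_{L^2_{l+\gamma+1}}|h|_{L^2_{\gamma+4}} .
\]
\end{lem}

\begin{proof}
The angle $\theta$ contributes $\iint|z|^\gamma g_*h\,\EE[(W_l'-W_l)\phi']$ to $\lr{\Gamma_l(g,h),\phi}$. By Taylor's formula,
\[
(W_l'-W_l)\phi'=\na W_l\cdot(v'-v)\,\phi+\na W_l\cdot(v'-v)(\phi'-\phi)+\mathcal R\phi',
\]
where $|\mathcal R|\lesssim\lr v^{l-2}|v'-v|^2+|v'-v|^l$.

Since $\EE(v'-v)=-s_\theta^2z$, the first term contributes $O(\theta^2)|g|_{L^1_{\gamma+1}}|h|_{L^2_{l+\gamma}}|\phi|_{L^2}$.

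For the second term, fix $v_*$ and consider the map $\phi\mapsto\lr z^{-1}(\phi'-\phi)\in L^2(dv\,d\omega)$. By \eqref{cv}, its norm is $O(1)$ on $L^2$ and $O(\theta)$ on $H^1$. Hence its norm is $O(\theta^s)$ on $H^s$. Also
\[
|z|^\gamma|\na W_l||v'-v|\lesssim\theta\lr z^{-1}\lr v^{l+\gamma+1}\lr{v_*}^{\gamma+2}.
\]
So this term contributes $O(\theta^{1+s})|g|_{L^1_{\gamma+2}}|h|_{L^2_{l+\gamma+1}}|\phi|_{H^s}$.

Finally, $|z|^\gamma|\mathcal R|\lesssim\theta^2\lr v^{l+\gamma}\lr{v_*}^{\gamma+2}+\theta^l\lr{v_*}^{l+\gamma}$. Apply the Cauchy--Schwarz inequality in $v$ to the first part and in $v_*$ to the second. By \eqref{cv}, the third term contributes at most
\[
C\big(\theta^2|g|_{L^1_{\gamma+2}}|h|_{L^2_{l+\gamma}}+\theta^{l-3/2}|g|_{L^2_{l+\gamma}}|h|_{L^1}\big)|\phi|_{L^2}.
\]
All these powers of $\theta$ are integrable against $\mathfrak b$, and $|g|_{L^1_m}\lesssim|g|_{L^2_{m+2}}$.
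\end{proof}

Commutators with $\lr{D_x}^r$ reduce to a statement about sequences. Write $[a]_r=\|\lr k^ra_k\|_{\ell^2(\ZZ^3)}$ and $r_1=r_0-\delta>\frac32$.

\begin{lem}\label{conv}
For non-negative sequences $a,b$ and $r\ge0$,
\begin{align*}
\Big\|\sum_{p+j=k}|\lr k^r-\lr j^r|\,a_pb_j\Big\|_{\ell^2_k}&\lesssim[a]_{r_0}[b]_{r-\delta}+\mathbf 1_{r>r_0}[a]_r[b]_{r_1},\\
[a*b]_r&\lesssim[a]_{r_0}[b]_r+\mathbf 1_{r>r_0}[a]_r[b]_{r_1}.
\end{align*}
\end{lem}

\begin{proof}
Let $\bar r=\max\{r,r_0\}$. Separating $|p|\le|j|/2$ from $|p|>|j|/2$, we find
\[
|\lr k^r-\lr j^r|\lesssim\lr p^\delta\lr j^{r-\delta}+\lr p^{\bar r}\lr j^{r-\bar r}.
\]
Use $\ell^1*\ell^2\subset\ell^2$, with $\lr p^\delta a_p$ and $\lr j^{r-\bar r}b_j$ as the $\ell^1$ factors, and note that $\|\cdot\|_{\ell^1}\lesssim[\,\cdot\,]_{r_1}$. This gives the first bound. The second follows from the first and $\|a\|_{\ell^1}\lesssim[a]_{r_0}$.
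\end{proof}

For Maxwellian molecules we need two consequences of Bobylev's formula. The first is familiar from the homogeneous theory \cite{MUXY}, and the second is a case of \cite[Lemma 3.4]{He}.

\begin{lem}\label{maxwell}
Let $\gamma=0$, $g\ge0$ and $q\ge0$. Then
\[
\big|[\lr{D_v}^q,Q(g,\cdot)]h\big|_{L^2}\lesssim|g|_{L^1}|h|_{H^q},\qquad
|g|_{L^1}\cE_\mu(F)\lesssim\cE_g(F)+|g|_{L^1_2}|F|_{H^s}^2 .
\]
\end{lem}

\begin{proof}
By \eqref{bob}, the commutator has Fourier transform
\[
\int b\,\hat g(\xi^-)\hat h(\xi^+)(\lr\xi^q-\lr{\xi^+}^q)\,d\sigma .
\]
Since $|\xi^+|=c_\theta|\xi|$, the last factor is $O(\theta^2)\lr{\xi^+}^q$. Minkowski's inequality and \eqref{cv} give the first bound.

For the second, observe that
\[
|\hat F(\xi)-e^{-iw\cdot\xi^-}\hat F(\xi^+)|\le|\hat F(\xi)-e^{-iv_*\cdot\xi^-}\hat F(\xi^+)|+\min\{2,\theta|w-v_*||\xi|\}\,|\hat F(\xi)| .
\]
Square this, integrate against $b\,\mu(w)g_*$, and use \eqref{bob2} and $\int\min\{1,\theta^2R^2\}\mathfrak b\,d\theta\lesssim R^{2s}$.
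\end{proof}

\subsection{The hypoelliptic energy inequality}
From now on $f$ satisfies \eqref{A}. In particular $\sup_x|f|_{L^2_{\gamma+4}}\lesssim1$, so \eqref{up} and \eqref{low} apply to $g=f(t,x,\cdot)$ with uniform constants.

The gain of $\beta$ derivatives below is that of Bouchut \cite{Bo}. It is obtained by the standard multiplier method; see for instance \cite{LLW}.

\begin{prop}\label{linear}
There is a quadratic form $E(F)\sim\|F\|_{L^2}^2$ such that every real solution of $(\pa_t+v\cdot\na_x)F=Q(f,F)+R$ satisfies
\[
\frac d{dt}E(F)+c\,\cD(F)\le C\|F\|_{0,0,\gamma/2}^2+C\|R\|_{0,-s,0}^2 .
\]
\end{prop}

\begin{proof}
When $\gamma=0$, the weak form and \eqref{cv} give $-\lr{Q(f,F),F}=\cE_f(F)-C\rho|F|_{L^2}^2$. Together with \eqref{low} and Lemma \ref{maxwell}, this yields, for every $\gamma$,
\begin{equation}\label{en1}
\frac d{dt}\|F\|_{L^2}^2+c\|F\|_{0,s,0}^2+c\,\mathbf 1_{\gamma=0}\int\cE_\mu(F)dx\le C\|F\|_{0,0,\gamma/2}^2+C\|R\|_{0,-s,0}^2 .
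\end{equation}
Put $G=W_{-\nu}F$ and $S=(\pa_t+v\cdot\na_x)G$. By \eqref{up},
\[
\|S\|_{0,-s,0}\lesssim\|F\|_{0,s,0}+\|R\|_{0,-s,0}.
\]
In Fourier variables $(k,\eta)$, we have $\pa_t\hat G-2\pi k\cdot\na_\eta\hat G=\hat S$. Let $\alpha=1/(1+2s)$ and
\[
m(k,\eta)=\frac{k\cdot\eta}{|k|\,(|k|^{2\alpha}+|\eta|^2)^{1/2}}\quad(k\ne0),\qquad m(0,\eta)=0 .
\]
Then $|m|\le1$ and $k\cdot\na_\eta m\ge|k|^{1+2\alpha}(|k|^{2\alpha}+|\eta|^2)^{-3/2}$. Since $1-\alpha=2s\alpha=2\beta$, separating $|\eta|\le|k|^\alpha$ from $|\eta|>|k|^\alpha$ gives
\[
\lr k^{2\beta}\lesssim k\cdot\na_\eta m+\lr\eta^{2s}.
\]
For $I=\sum_k\int m|\hat G|^2d\eta$, an integration by parts shows that
\[
\frac{dI}{dt}=-2\pi\sum_k\int(k\cdot\na_\eta m)|\hat G|^2d\eta+2\,\mathrm{Re}\sum_k\int m\hat S\,\overline{\hat G}\,d\eta .
\]
Hence
\[
\frac{dI}{dt}+c\|F\|_{\beta,0,-\nu}^2\le C\|F\|_{0,s,0}^2+C\|R\|_{0,-s,0}^2 .
\]
Add a small multiple $\eps$ of this to \eqref{en1}, and take $E=\|F\|_{L^2}^2+\eps I$.
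\end{proof}

\section{A priori estimates for the solution}

Each energy estimate will be concluded by the following lemma.

\begin{lem}\label{ode}
Let $E,\cD,A\ge0$ be functions on $[t_*,\infty)$, and let $0<\vartheta<1$. Suppose that
\[
E'+c\,\cD\le A(1+E),\qquad E\lesssim(1+\cD)^{1-\vartheta},\qquad\sup_t\int_t^{t+1}A\lesssim1 .
\]
Then $E(t)+\int_t^{t+1}\cD$ is bounded for $t\ge t_*+\tau$, independently of $E(t_*)$. It is bounded for $t\ge t_*$ in terms of $E(t_*)$.
\end{lem}

\begin{proof}
On any interval $[t_1,t_1+1]$, the function $y=(1+E)\exp(-\int_{t_1}^tA)$ is non-increasing and satisfies $y'\le C-cy^{1/(1-\vartheta)}$. Thus $y(t)$ is bounded both by $y(t_1)$ and by a function of $t-t_1$ alone. This bounds $E$, and integration in time bounds $\int\cD$.
\end{proof}

\subsection{$L^1$ moments}

\begin{prop}\label{moments}
Let $l\ge4$ and $m_l=\|f\|_{L^1_l}$. Then $m_l(t)\le m_l(0)+C$. If $\gamma>0$, then $m_l(t)\le C$ for $t\ge\tau$.
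\end{prop}

\begin{proof}
By \eqref{A}, a fixed ball contains mass at least $c_1/2$ of $f(t,x,\cdot)$, and a ball of radius $r$ contains mass at most $Cr^{3/2}$. Hence $\int f_*|z|^\gamma dv_*\gtrsim\lr v^\gamma$.

Insert \eqref{pov} in the weak form, and exchange $v$ and $v_*$ in the term containing $s_\theta^l$. Since $1-c_\theta^l-s_\theta^l\gtrsim\theta^2$ and $\sup_x|f|_{L^1_{\gamma+2}}\lesssim1$, we get
\[
m_l'\le-cm_{l+\gamma}+Cm_{l+\gamma-2}\le-\tfrac c2m_{l+\gamma}+C\le-c'm_l^{1+\gamma/l}+C .\qedhere
\]
\end{proof}

\subsection{Regularity in the position variable}

\begin{prop}\label{xreg}
Suppose that $\|f(t)\|_{L^1_{2L}}\lesssim1$ for $t\ge0$, and let $(r,l)$ be admissible. Then
\[
\|f(t)\|_{r,0,l}^2+\int_t^{t+1}\cD_{r,l}(f)\le C
\]
for $t\ge\tau$. The same holds for $t\ge0$ if $C$ may depend on $\|f_0\|_{0,0,L}+\|f_0\|_{r,0,l}$.
\end{prop}

\begin{proof}
Write $\cD_{r,l}=\cD_{r,l}(f)$.

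{\it Step 1: A Nash inequality.} With $\vartheta=\beta/(2r+5)$, we claim that
\begin{equation}\label{nash}
\|f\|_{r,0,l+\gamma+1}^2\lesssim\cD_{r,l}^{\,1-\vartheta}.
\end{equation}
By interpolation and by the hypothesis,
\[
\|f\|^2_{r+\beta/2,\,s/2,\,l-\nu/2}\lesssim\cD_{r,l},\qquad\|f\|_{-2,-2,2L}\lesssim\|f\|_{L^1_{2L}}\lesssim1 .
\]
Interpolate between these two norms with exponents $1-\vartheta$ and $\vartheta$. The first index is at least $r$, because $\vartheta(2r+4+\beta)\le\beta$. The second is non-negative, because $\vartheta(4+s)\le s$. The third is at least $l-\nu/2+\vartheta L$, because $l\le L$. Now $\beta\ge s/3$ and $2r+5\le3L/\Lambda$, so
\[
\vartheta L\ge s\Lambda/9\ge\tfrac83(1+\gamma)\ge\nu/2+\gamma+1 .
\]
This proves \eqref{nash}.

{\it Step 2: The energy inequality.} The function $F=\lr{D_x}^rW_lf$ solves the equation of Proposition \ref{linear} with
\[
R=[\lr{D_x}^r,Q(f,\cdot)]W_lf+\lr{D_x}^r\Gamma_l(f,f).
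\]
Expand in Fourier series in $x$, and apply Lemma \ref{conv} with $a_p=|\hat f(p)|_{L^2_{\gamma+4}}$. For the first term use \eqref{up} and $b_j=|\hat f(j)|_{H^s_{l+\nu}}$. For the second use Lemma \ref{weight} and $b_j=|\hat f(j)|_{L^2_{l+\gamma+1}}$. Since $[a]_{r_0}\le c_2$,
\begin{align*}
\|R\|_{0,-s,0}\lesssim{}&\|f\|_{r,0,l+\gamma+1}+\mathbf 1_{r>0}\|f\|_{r-\delta,s,l+\nu}\\
&+\mathbf 1_{r>r_0}\|f\|_{r,0,\gamma+4}\big(\|f\|_{r_1,s,l+\nu}+\|f\|_{r_1,0,l+\gamma+1}\big).
\end{align*}

The first term is handled by \eqref{nash}, as is $\|F\|_{0,0,\gamma/2}$. For the second term, $r\ge\delta$ and $(L-l)\delta/r\ge\Lambda\delta\ge\nu$. Interpolation therefore gives
\[
\|f\|_{r-\delta,s,l+\nu}^2\lesssim\cD_{r,l}^{\,1-\delta/r}\,\cD_{0,L}^{\,\delta/r}.
\]
If $r>r_0$, the pair $(r_1,l+\nu)$ is admissible, since $l+\nu+\Lambda r_1\le l+\Lambda r_0$. By \eqref{nash} for this pair, the square of the third term is at most $CE(F)(1+\cD_{r_1,l+\nu})$.

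Young's inequality now gives
\begin{equation}\label{en2}
\frac d{dt}E(F)+c\,\cD_{r,l}\le C\big(1+\mathbf 1_{r>0}\cD_{0,L}+\mathbf 1_{r>r_0}\cD_{r_1,l+\nu}\big)(1+E(F)).
\end{equation}

{\it Step 3: Conclusion.} By \eqref{nash}, $E(F)\lesssim\cD_{r,l}^{1-\vartheta}$. Apply Lemma \ref{ode} to \eqref{en2} first for $r=0$, then for $\delta\le r\le r_0$, and last for $r>r_0$. Each application supplies the bound on $A$ needed in the next.

For the statement on $t\ge0$ with $r>r_0$, we also need the initial norm $\|f_0\|_{r_1,0,l+\nu}$. It is bounded by interpolation between $\|f_0\|_{r,0,l}$ and $\|f_0\|_{0,0,L}$, because $(L-l)(1-r_1/r)\ge\Lambda\delta\ge\nu$.
\end{proof}

\subsection{Regularity in the velocity variable}
By \eqref{A}, the density, mean velocity and temperature of $M_f$ stay in a compact subset of $(0,\infty)\times\R^3\times(0,\infty)$. So every norm of $M_f$ is bounded, and it suffices to estimate $f$ in place of $h$.

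\begin{proof}[Proof of Theorem \ref{main} (2)]
Propositions \ref{moments} and \ref{xreg} give the moment bound and \eqref{regx}. For \eqref{regv}, apply Proposition \ref{linear} to $F=\lr{D_v}^qf$, with
\[
R=[\lr{D_v}^q,Q(f,\cdot)]f-[\lr{D_v}^q,v]\cdot\na_xf .
\]
By Lemma \ref{maxwell},
\[
\|R\|_{L^2}\lesssim\|f\|_{0,q,0}+\|f\|_{1,q-1,0}\lesssim\|F\|_{L^2}+\|f\|_{q,0,0}.
\]
The last norm is bounded, since $(q,4)$ is admissible. Also $E(F)\lesssim\cD(F)^{q/(q+s)}$ by interpolation. Lemma \ref{ode} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By Proposition \ref{moments}, we may use Proposition \ref{xreg} with any $L$ after any positive time. Thus, away from $t=0$, all the quantities $\|f\|_{r,0,l}$ and $\int_t^{t+1}\|f\|_{r,s,l}^2$ are bounded.

Fix $l=\gamma+4$ and $l'=l+\gamma+2$. We prove by induction on the integer $n$ that $\|f\|_{0,n,l}$ is bounded away from $t=0$. The assertion then follows by interpolation.

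Let $n\ge1$ and $N=1+\|f\|_{0,n+s,0}$. Interpolation gives, for every $\eps>0$ and $r\ge0$,
\begin{equation}\label{int}
\|f\|_{r,m,l'}\lesssim N^{\frac m{n+s}+\eps},\qquad0\le m<n+s .
\end{equation}
For $|\alpha|=n$, apply Proposition \ref{linear} to $F_\alpha=W_l\pa_v^\alpha f$. Let $E=\sum_\alpha E(F_\alpha)$ and $\cD=\sum_\alpha\cD(F_\alpha)$, so that $N^2\lesssim1+\cD$.

By Leibniz's rule, $R$ consists of $\Gamma_l(f,\pa_v^\alpha f)$, of terms $W_l\pa_x\pa_v^{n-1}f$, and of terms $W_lQ(\pa_v^jf,\pa_v^{n-j}f)$ with $1\le j\le n$. Use \eqref{up}, Lemma \ref{weight} and $H^2_x\subset L^\infty_x$ to get
\[
\|R\|_{0,-s,0}\lesssim\sum_{j=0}^n\|f\|_{0,j,l'}\|f\|_{2,n-j,l'}+\|f\|_{1,n-1,l}+\sum_{j=1}^n\|f\|_{0,j,l}\|f\|_{2,n-j+s,l'} .
\]
By \eqref{int} and the induction hypothesis, all these terms are $O(N^{1-\vartheta})$ for some $\vartheta>0$, except the one with $j=n$ in the last sum. That term is at most $C(1+E)^{1/2}\|f\|_{2,s,l'}$. Moreover $E\lesssim\sum_\alpha\|F_\alpha\|_{0,0,\gamma/2}^2\lesssim N^{2(1-\vartheta)}$ by \eqref{int}. Therefore
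\[
E'+c\,\cD\le C(1+\|f\|_{2,s,l'}^2)(1+E),\qquad E\lesssim(1+\cD)^{1-\vartheta},
\]
and Lemma \ref{ode} completes the induction.
\end{proof}

The rest of the paper uses regularity only through the following bound. For every $\tau>0$,
\begin{equation}\label{P}
|f|+|\na_{x,v}f|+|\na_{x,v}^2f|\le C\lr v^{-20}\qquad(t\ge\tau).
\end{equation}
For $\gamma>0$ this follows from part (1). For $\gamma=0$, part (2) bounds $f$ in $H^6_{x,v}$ and in $L^2_L$. Hence $W_{L/7}f$ is bounded in $H^{36/7}_{x,v}\subset C^2$. Since $L\ge148$, we have $L/7>20$.

\section{Global dynamics}

\subsection{The pointwise lower bound}
We follow the spreading argument of Mouhot \cite{Mo}. The bound \eqref{P} makes it short, and we include it in order to cover all $\gamma\le2$.

\begin{proof}[Proof of Theorem \ref{main} (3)]
Use \eqref{P} from time $\tau/2$ on. Regard $f'f_*'$ as a function of $\sigma\in\R^3$. On the shell $2^{-1/2}\le|\sigma|\le1$, its first two derivatives are $O(\lr z^2(1+|v|^2+|v_*|^2)^{-10})$. The chord from $z/|z|$ to $\sigma$ lies in this shell, and $\EE\sigma-z/|z|=O(\theta^2)$. Taylor's formula gives
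\begin{equation}\label{Qtheta}
|Q_\theta(f,f)|\lesssim\theta^2 .
\end{equation}
In particular $f$ is uniformly Lipschitz in $(t,x,v)$.

Fix $t_0\ge\tau$ and $x_0$. For a small constant $\eta>0$, put
\[
U_n=\{0\le t_0-t\le2^{-n}\eta,\ |x-x_0|\le2^{-n}\eta\},\qquad R_n=(5/4)^n\eta .
\]
Since $\rho\ge c_1$ and \eqref{P} holds, there is a point $v_0$ with $|v_0|\le C$ such that $f\ge a_0$ on $U_0\times B(v_0,R_0)$. The constants $\eta$ and $a_0\in(0,1)$ do not depend on $(t_0,x_0)$.

Suppose that $f\ge a_n$ on $U_n\times B(v_0,R_n)$, and let $v\in B(v_0,R_{n+1})$. We claim that
\[
\iint B\,\mathbf 1_{\{\theta>\pi/4;\ v',v_*'\in B(v_0,R_n)\}}d\sigma dv_*\gtrsim R_n^{3+\gamma}\gtrsim1 .
\]
By translation and scaling, we may take $v_0=0$, $R_n=1$ and $|v|\le5/4$, and replace $B$ by $|z|^\gamma\mathbf 1_{\theta<\pi/2}$. The set of integration is open. It is not empty: for $v_*$ near $0$ and $\theta$ near $\pi/2$, both $|v'|$ and $|v_*'|$ are near $|v|/\sqrt2<1$. The integral is thus positive and lower semicontinuous in $v$, and the claim follows.

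For $\eps\le\pi/4$, use \eqref{Qtheta} for $\theta<\eps$, and split gain from loss for $\theta>\eps$. Since $\lr v^\gamma\lesssim2^n$, on $U_n$ we have
\[
(\pa_t+v\cdot\na_x)f\ge ca_n^2-C\eps^{2-2s}-C2^n\eps^{-2s}f .
\]
Choose $\eps=c'a_n^{1/(1-s)}$ with $c'$ small, so that the first term absorbs the second. A backward characteristic starting in $U_{n+1}$ stays in $U_n$ for a time $c4^{-n}$. Integrating along it gives $f\ge a_{n+1}$ on $U_{n+1}\times B(v_0,R_{n+1})$, where
\[
a_{n+1}=c4^{-n}a_n^p,\qquad p=\frac2{1-s}.
\]
Hence $\log(1/a_n)\lesssim p^n$, which is the assertion with $q_0=\log p/\log(5/4)$.
\end{proof}

\subsection{Entropy dissipation}\label{sec:diss}
Let $\bar\rho,\bar u,\bar T$ be the parameters of $M_f$. Replace $f$ by
\[
\bar\rho^{-1}\bar T^{3/2}f\big(t/\sqrt{\bar T},\ x+t\bar u/\sqrt{\bar T},\ \bar u+\sqrt{\bar T}v\big).
\]
This multiplies $b$ by $\bar\rho\,\bar T^{(\gamma-1)/2}\sim1$ and $H$ by $1/\bar\rho$. It preserves \eqref{P} and the lower bound, up to constants. So we may assume that $M_f=\mu$.

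Put $u=\sqrt f-\sqrt\mu$. Let $\cP=\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\}$, and let $\Pi$ be the orthogonal projection of $L^2_v$ onto $\cP\sqrt\mu$. For $y\ge0$,
\[
(\sqrt y-1)^2\le y\log y-y+1\lesssim(\sqrt y-1)^2(1+\log_+y).
\]
Since $\log_+(f/\mu)\lesssim\lr v^2$ and $u^2\le|h|$, we obtain
\begin{equation}\label{Hu}
\tfrac14\|h\|_{L^1}^2\le\|u\|_{L^2}^2\le H\lesssim\|W_1u\|_{L^2}^2\le\|h\|_{L^1_2}.
\end{equation}

\begin{lem}\label{diss}
At each $(t,x)$ with $t\ge\tau$, and for every $\phi$ with $|\na\phi|\le\lr v^3$,
\[
|\lr{Q(f,f),\phi}|\lesssim\sqrt d,\qquad|u-\Pi u|_{L^2}\lesssim\sqrt d+|u|_{L^2}^2 .
\]
\end{lem}

\begin{proof}
Let $\Theta=\sqrt{f'f_*'}-\sqrt{ff_*}$ and $\Delta\phi=\phi'+\phi_*'-\phi-\phi_*$. The inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ gives $d\ge\iiint B\Theta^2$. We have
\[
\lr{Q(f,f),\phi}=-\frac14\iiint B\,\Theta\,\big(\sqrt{f'f_*'}+\sqrt{ff_*}\big)\Delta\phi .
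\]
Here $|\Delta\phi|\lesssim\theta(\lr v+\lr{v_*})^4$. The Cauchy--Schwarz inequality and \eqref{P} give the first bound.

Next, since $\mu'\mu_*'=\mu\mu_*$,
\[
\Theta=\sqrt{\mu\mu_*}\;\Delta(u/\sqrt\mu)+(u'u_*'-uu_*).
\]
All the terms are even in $\sigma$, and $B\gtrsim1$ when $|z|\ge1$ and $\theta\le\pi/2$. Take the norm in $L^2(\mathbf 1_{|z|\ge1}d\sigma dv_*dv)$. The norm of $\Theta$ is $O(\sqrt d)$, and that of $u'u_*'-uu_*$ is $O(|u|_{L^2}^2)$. By \eqref{gap}, the norm of the linear term controls $|u-\Pi u|_{L^2}$.
\end{proof}

The next two lemmas are the classical rigidity and compactness argument; see \cite{De} and \cite{HJKLP}.

\begin{lem}\label{rigid}
Let $g>0$ be continuous on $[t_1,t_2]\times\TT^3\times\R^3$, with $t_1<t_2$. If $g'g_*'=gg_*$ and $(\pa_t+v\cdot\na_x)g=0$, then $\log g$ is an element of $\cP$ independent of $(t,x)$.
\end{lem}

\begin{proof}
The function $p=\log g$ is a collision invariant, so $p(t,x,\cdot)\in\cP$. Its Fourier coefficients in $x$ satisfy
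\[
\hat p(t,k,v)=e^{-2\pi i(t-t_1)k\cdot v}\hat p(t_1,k,v).
\]
For $k\ne0$ and $t>t_1$, the right side is a polynomial in $v$ only if it vanishes.
\end{proof}

\begin{lem}\label{entry}
For every $\eps>0$ there is a time $T\ge\tau$, depending only on $\eps$ and the constants of Theorem \ref{main}, such that
\begin{equation}\label{small}
\sup_x|h(t,x)|_{L^1_8}\le\eps^2\qquad(t\ge T).
\end{equation}
\end{lem}

\begin{proof}
Let $\eps_1>0$. We claim that there is $\eta>0$ such that, for $t\ge\tau$, the inequality $H(t)-H(t+1)\le\eta$ implies $H(t+1)\le\eps_1$.

Otherwise there are solutions $f_n$, with kernels and bounds governed by the same constants, and times $t_n$ such that $\int_{t_n}^{t_n+1}\!\int d_n\to0$ and $H_n(t_n+1)>\eps_1$. The functions $f_n(t_n+\cdot)$ are uniformly Lipschitz and $O(\lr v^{-20})$. A subsequence therefore converges uniformly for times in $[0,1]$. The limit $g$ is positive by the lower bound, and it has the conserved quantities of $\mu$. It satisfies $g'g_*'=gg_*$ by Fatou's lemma, and $(\pa_t+v\cdot\na_x)g=0$ by Lemma \ref{diss}. Lemma \ref{rigid} gives $g=\mu$. Then $H_n(t_n+1)\to0$ by \eqref{Hu}, a contradiction.

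Since $H(\tau)\le C$, the claim gives $H\le\eps_1$ after time $\tau+C/\eta+2$. By \eqref{Hu}, $\|h\|_{L^1}\le2\sqrt{\eps_1}$ from then on. As $h$ is uniformly Lipschitz and $O(\lr v^{-20})$, \eqref{small} follows if $\eps_1$ is small enough.
\end{proof}

\subsection{Dissipation of the hydrodynamic fields}

\begin{prop}\label{macro}
If $\eps$ is small enough in \eqref{small}, then $\int_t^\infty\|u\|_{L^2}^2\lesssim H(t)$ for $t\ge T$.
\end{prop}

\begin{proof}
Define $p(t,x,\cdot)\in\cP$ by $2\Pi u=p\sqrt\mu$. Then
\[
h=p\mu+e,\qquad e=2\sqrt\mu\,(u-\Pi u)+u^2 .
\]
Let $|g|_*^2=\sum_{|\alpha|\le4}|\lr{g,v^\alpha}|^2$, and let $|p|$ denote the norm of $L^2(\mu\,dv)$ on polynomials. By \eqref{small}, $|u|_{L^2_4}\le\eps$. Lemma \ref{diss} and $h=u(\sqrt f+\sqrt\mu)$ give
\begin{equation}\label{err}
|e|_*+|Q(f,f)|_*+|u-\Pi u|_{L^2}\lesssim\sqrt d+\eps|u|_{L^2},\qquad|h|_*\lesssim|u|_{L^2}.
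\end{equation}

Let $I=[t_1,t_2]\subset[T,\infty)$. A tilde denotes the Fourier transform in $(t,x)$ of a function multiplied by $\mathbf 1_I$, and $(\zeta,k)$ are the dual variables. Equation \eqref{B} becomes
\begin{equation}\label{FT}
i(\zeta+2\pi k\cdot v)(\tilde p\mu+\tilde e)=\widetilde{Q(f,f)}+e^{-i\zeta t_1}\hat h(t_1,k)-e^{-i\zeta t_2}\hat h(t_2,k).
\end{equation}
The polynomial $\phi=(\zeta+2\pi k\cdot v)\tilde p$ has degree at most $3$. It is non-zero whenever $(\zeta,k)$ and $\tilde p$ are both non-zero. By homogeneity and finite dimension,
\[
|\phi|\gtrsim(|\zeta|+|k|)\,|\tilde p| .
\]
Testing \eqref{FT} against $\bar\phi$, we find for $k\ne0$ that
\[
|\tilde p|\lesssim|\tilde e|_*+\big|\widetilde{Q(f,f)}\big|_*+\frac{|\hat h(t_1,k)|_*+|\hat h(t_2,k)|_*}{1+|\zeta|}.
\]
For $k=0$, the conservation laws say that $\tilde p\mu+\tilde e$ annihilates $\cP$. So in that case $|\tilde p|\lesssim|\tilde e|_*$.

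By Plancherel's theorem, \eqref{err} and \eqref{Hu},
\begin{align*}
\int_I\|u\|_{L^2}^2&\lesssim\int_I\int d\,dx+\eps^2\int_I\|u\|_{L^2}^2+\|u(t_1)\|_{L^2}^2+\|u(t_2)\|_{L^2}^2\\
&\lesssim H(t_1)+\eps^2\int_I\|u\|_{L^2}^2 .
\end{align*}
Absorb the last term and let $t_2\to\infty$.
\end{proof}

\subsection{Control of large velocities}
In this subsection, $o(1)$ denotes a bounded function of one velocity that tends to zero at infinity, uniformly in $\theta,t,x$ and in the solution.

\begin{lem}\label{kernelk}
We have $Q_\theta(h,\mu)(v)=\int k_\theta(v,v_*)h_*\,dv_*$, where $k_\theta(v,v_*)\mu_*$ is symmetric in $(v,v_*)$. For $m\ge4$,
\[
\int|k_\theta(v,v_*)|\lr v^mdv\le\big(s_\theta^m+\theta^2o(1)\big)\lr{v_*}^{m+\gamma}.
\]
\end{lem}

\begin{proof}
Let $t_\theta=\tan\frac\theta2$. By \eqref{vprime}, $v-v'$ is orthogonal to $v'-v_*$ and has length $t_\theta|v'-v_*|$. By rotational invariance, given $v'$ and $v_*$, it is uniformly distributed on the corresponding circle. The weak form and \eqref{cv} therefore give
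\[
k_\theta(v,v_*)=|z|^\gamma\big(c_\theta^{-3-\gamma}\,\EE\,\mu(v+t_\theta|z|\omega)-\mu(v)\big).
\]
Since $v\cdot\omega=v_*\cdot\omega$, the ratio $\mu(v+t_\theta|z|\omega)/\mu(v)$ is symmetric in $(v,v_*)$. Hence so is $k_\theta\mu_*$.

Suppose that $\theta\lr{v_*}\le1$. Then $t_\theta|z|\le0.55(|v|+1)$. Since $\EE\omega=0$, Taylor's formula gives $|k_\theta|\lesssim\theta^2\lr z^{\gamma+2}e^{-|v|^2/20}$. The integral is thus $O(\theta^2\lr{v_*}^{\gamma+2})$.

Suppose that $\theta\lr{v_*}>1$. Estimating gain and loss separately and using \eqref{pov}, we bound the integral by
\[
\int|z|^\gamma\mu\,(\EE\lr{v'}^m+\lr v^m)\,dv\le s_\theta^m(1+o(1))\lr{v_*}^{m+\gamma}+C\theta^2\lr{v_*}^{m+\gamma-2}+C\lr{v_*}^\gamma .
\]
The last term is at most $C\theta^2\lr{v_*}^{\gamma+2}$.
\end{proof}

Define
\[
y=\frac h{f+\mu}\in[-1,1],\qquad G=\frac{h^2}{f+\mu},\qquad w=\lr v^{12},\qquad Z=\iint Gw\,dvdx .
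\]
Then $u^2\le G\le2u^2$, so $H\lesssim Z\lesssim1$ by \eqref{Hu} and \eqref{P}.

\begin{prop}\label{tail}
If $\rho\ge5/6$ for $t\ge T$, then $Z'+cZ\le C\|u\|_{L^2}^2$ for $t\ge T$.
\end{prop}

\begin{proof}
Write $F=f/\mu$. Then $G=\mu\Phi(F)$, where $\Phi(F)=(F-1)^2/(F+1)$ is convex. Denoting its derivative by $\dot\Phi$, we have
\[
Z'=\iint\dot\Phi(F)Q(f,f)w\,dvdx .
\]
Insert $f'=\mu'(F'-F)+\mu'F$ in the gain term, and use $\dot\Phi(F)(F'-F)\le\Phi(F')-\Phi(F)$. Since $Q_\theta(f,\mu)=Q_\theta(h,\mu)$, this gives
\begin{equation}\label{convex}
\dot\Phi(F)Q_\theta(f,f)\le Q_\theta(f,G)+\Psi\,Q_\theta(h,\mu),\qquad
\Psi=F\dot\Phi(F)-\Phi(F)=\frac{3F+1}{F+1}\,y .
\end{equation}

{\it Step 1: The first term.} By \eqref{P}, $|f|_{L^1_{14}}\lesssim1$ and $\int f_*|z|^\gamma dv_*=(\rho+o(1))\lr v^\gamma$. So \eqref{pov} gives
\[
\lr{Q_\theta(f,G),w}\le\int Gw\lr v^\gamma\big(-\rho(1-c_\theta^{12})+\theta^2o(1)\big)dv .
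\]
Here $\rho(1-c_\theta^{12})\ge\frac56(1-c_\theta^4)\ge\frac54s_\theta^2$.

{\it Step 2: The second term.} We have $|\Psi|\le3|y|$ and $|h|=(h+2\mu)|y|\le G+2\mu|y|$. Therefore
\[
w|\Psi||h_*|\le3wG_*+6\mu_*w|y||y_*|\le3wG_*+3\mu_*\big(w^{1/2}w_*^{1/2}y^2+w^{3/2}w_*^{-1/2}y_*^2\big).
\]
Integrate against $|k_\theta|$. The symmetry of $k_\theta\mu_*$ lets us replace $y^2$ by $y_*^2$, and $\mu_*y_*^2\le G_*$. Lemma \ref{kernelk} with $m=12,6,18$ then gives
\begin{align*}
|\lr{Q_\theta(h,\mu),\Psi w}|&\le3\iint|k_\theta|\,G_*\big(w+w^{1/2}w_*^{1/2}+w^{3/2}w_*^{-1/2}\big)dvdv_*\\
&\le\int Gw\lr v^\gamma\big(3(s_\theta^{12}+s_\theta^6+s_\theta^{18})+\theta^2o(1)\big)dv .
\end{align*}
Since $s_\theta^2\le\frac12$, we have $3(s_\theta^6+s_\theta^{12}+s_\theta^{18})\le s_\theta^2$.

{\it Step 3: Conclusion.} Add the two bounds and integrate against $\mathfrak b(\theta)d\theta\,dx$. We get
\[
Z'\le\iint Gw\lr v^\gamma(-2c+o(1))\,dvdx\le-cZ+C\iint G\,dvdx .\qedhere
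\]
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
The inequality in (4) is part of \eqref{Hu}. Suppose that $H(t_1)=H(t_2)$ with $\tau\le t_1<t_2$. Then $f'f_*'=ff_*$ on $[t_1,t_2]$, and so $Q(f,f)=0$ there. Lemma \ref{rigid} gives $f=\mu$ on that interval, hence $H(t_1)=0$. This proves (4).

For (5), fix $\eps\le1/3$ as in Proposition \ref{macro}, and take $T$ from Lemma \ref{entry}. Then $\rho\ge1-\eps^2\ge5/6$ for $t\ge T$. Propositions \ref{tail} and \ref{macro} give
\[
Y(t):=\int_t^\infty Z\lesssim Z(t)+\int_t^\infty\|u\|_{L^2}^2\lesssim Z(t)+H(t)\lesssim Z(t)=-Y'(t).
\]
Thus $Y(t)\lesssim e^{-\lambda(t-T)}$ for some $\lambda>0$. Since $H$ is non-increasing,
\[
H(t+1)\le\int_t^{t+1}H\lesssim Y(t).
\]
On $[\tau,T+1]$ we use $H\le C$. This proves (5).\qed

\subsection{The statement of He and Jiang}\label{sec:HJ}
We take $\delta$ to be the parameter $\delta_1$ of \cite{HJ}. For $\gamma>0$, the assertions (a), (b), (c) of \cite[Theorem 1.2]{HJ} follow at once from Theorem \ref{main}.

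For $\gamma=0$, that theorem is phrased with a well-prepared sequence of weights and with indices $N+\kappa\ge q>6$. Its energy $\mathbb X^{N,\kappa,q}(h)$ is the sum of $\|h\|_{L^1_{l_1}}^2$, of $\|h\|_{0,q,0}^2$, and of $\|h\|_{r,0,l}^2$ over a finite list of pairs $(r,l)$. We check that these pairs are admissible.

Put $L=l_{0,0}$, which is also called $l_2$ in \cite{HJ}. Condition (W-1) there gives $l_1\ge2L$. It is printed with a minimum, but we read it as a maximum, since the $L^2$ estimate of \cite{HJ} itself uses the moment of order $2l_2$.

The list runs from $(0,L)$ to $(N+\kappa,l_{N,\kappa})$, and all its weights satisfy $l\ge4$. By (P-1) and (P-2), the step parameter obeys $\delta<\varrho\le s/16$. Every positive $r$ in the list is at least $\varrho$. By (W-2), (W-4) and (W-5), each step raises $r$ by at most $\varrho$ and lowers $l$ by at least
\[
\max\{3/2,\ 2s\varrho/\delta\}\ge\Lambda\varrho .
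\]
The one pair not reached by such steps is $(\frac32+2\delta,4)$, and it is dominated by $(N+\kappa,l_{N,\kappa})$. Hence $l+\Lambda r\le L$ for every pair. In particular $L\ge4+\Lambda(N+\kappa)\ge4+\Lambda q\ge4+6\Lambda$.

The dissipation $\mathbb D_e^{N,\kappa}$ is bounded by $\|h\|_{L^1_{l_1}}^2$ plus the sum of the $\cD_{r,l}(h)$, up to a constant. Each term of $\mathbb D_3^{N,\kappa}$ is bounded by $\|h\|^2_{r+2\varrho,0,l-2s}$ for some pair in the list. It is therefore bounded by $\cD_{r,l}(h)$, because $2\varrho\le\beta$.

Parts (2) and (3) of Theorem \ref{main} now give assertion (a), with any positive waiting time. Parts (4) and (5) give assertion (b). In assertion (c), the interpolation inequality assumed in \cite{HJ} reads
\[
\mathbb X_2(h)\le\|h\|_{L^1}^{2\theta_1}\,\mathbb X_1(h)^{1-\theta_1},\qquad\theta_1>0,
\]
where $\mathbb X_1$ is an energy of the kind just bounded and $\mathbb X_2\ge\mathbb P_{e,2}^{1,\frac12+2\delta_1}$. By \eqref{Hu} and part (5),
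\[
H+\mathbb P_{e,2}^{1,\frac12+2\delta_1}(h)\lesssim e^{-\theta_1\lambda t}.
\]
This implies the algebraic rate asserted there.

\section{Appendix}

We state the published results used above. The kernel satisfies \eqref{kernel}.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{He}}]
If $w_1,w_2\ge0$ and $w_1+w_2=\gamma+2s$, then
\begin{equation}\label{up}
|\lr{Q(g,h),\phi}|\lesssim\big(|g|_{L^1_{\gamma+2s}}+|g|_{L^2}\big)|h|_{H^s_{w_1}}|\phi|_{H^s_{w_2}} .
\end{equation}
If $g\ge0$, $|g|_{L^1}\ge a>0$ and $|g|_{L^1_2}+|g|_{L\log L}\le A$, then
\begin{equation}\label{low}
-\lr{Q(g,F),F}\ge c(a,A)|F|_{H^s_{\gamma/2}}^2-C(a,A)|F|_{L^2_{\gamma/2}}^2 .
\end{equation}
\end{thm}

The coercivity estimate originates in \cite{ADVW}. The bound \eqref{up} extends to complex-valued functions by linearity.

\begin{thm}[Bobylev's identities; see \cite{ADVW}]
Let $\gamma=0$, $\xi^\pm=(\xi\pm|\xi|\sigma)/2$ and $b=b(\sigma\cdot\xi/|\xi|)$. Then
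\begin{align}
\widehat{Q(g,h)}(\xi)&=\int b\,\big(\hat g(\xi^-)\hat h(\xi^+)-\hat g(0)\hat h(\xi)\big)d\sigma,\label{bob}\\
\cE_g(F)&=\frac1{2(2\pi)^3}\iiint b\,g_*\big|\hat F(\xi)-e^{-iv_*\cdot\xi^-}\hat F(\xi^+)\big|^2d\sigma dv_*d\xi .\label{bob2}
\end{align}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{BM}}, for the kernel $\mathbf 1_{|z|\ge1}$]
There is $\lambda_0>0$ such that, for $\psi\in L^2(\mu\,dv)$,
\begin{equation}\label{gap}
\iiint_{|z|\ge1}\mu\mu_*(\psi'+\psi_*'-\psi-\psi_*)^2d\sigma dv_*dv\ge\lambda_0\inf_{p\in\cP}\int(\psi-p)^2\mu\,dv .
\end{equation}
\end{thm}

We also used the classical fact that a continuous $\psi$ with $\psi'+\psi_*'=\psi+\psi_*$ belongs to $\cP$; see \cite[Chapter 3]{CIP}.

\end{document}
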